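\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Two primes modulo $Q$ and the box principle]
{The group generated by two primes modulo $Q$ and the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with better constants, of two theorems of Varj\'u.
One concerns the products of powers of two primes that carry a small residue
modulo $Q$ to another small residue. The other bounds the greatest common divisor
of two differences of almost $S$-units.
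We treat the congruences by counting lattice points in a rectangle, and we need the
subspace theorem only to shorten a linear relation among $S$-units.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be distinct primes, and let $Q\ge 2$ be an integer coprime to $pq$.
This note is about the exponents $(m,n)\in\Z^2$ for which multiplication by $p^mq^n$
takes some small element of $\Z/Q\Z$ to another small element.
Following Varj\'u \cite{Var}, we understand smallness as follows.

\begin{dfn}
For $\beta>0$, let $B(\beta,Q)$ be the image in $\Z/Q\Z$ of the integers that are
coprime to $pq$ and have absolute value at most $Q^\beta$.
\end{dfn}

Our aim is a simple proof of the two main results of \cite{Var}.
The first says that all such exponents of size $O(\log Q)$ are collinear.

\begin{thm}\label{th:main}
Given distinct primes $p,q$ and $K\in\Z_{\ge1}$, put $\beta=(32K)^{-1}$.
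If $Q$ is coprime to $pq$ and large enough in terms of $p$, $q$ and $K$, then a single
line through the origin contains every $(m,n)\in\Z^2$ such that
\[
|m|\le \frac{K\log Q}{\log p},\qquad |n|\le \frac{K\log Q}{\log q},
\]
and $p^mq^na=b$ for some $a,b\in B(\beta,Q)$.
\end{thm}

In \cite[Theorem 2]{Var}, this is proved for $\beta=(147K)^{-1}$.
Since $B(\beta,Q)$ increases with $\beta$, that statement is contained in the one above.
In both versions, the threshold for $Q$ is ineffective.

The theorem belongs to a line of work begun by Bugeaud, Corvaja and Zannier \cite{BCZ}.
They showed that $\log\gcd(a^n-1,b^n-1)=o(n)$ for multiplicatively independent integers
$a,b\ge2$.
Corvaja and Zannier \cite{CZ} and Hern\'andez and Luca \cite{HL} replaced the two powers by
integers composed of primes from a fixed finite set, and Luca \cite{Luc} admitted small
factors composed of other primes.
Values of more general polynomials were treated by Corvaja and Zannier \cite{CZ2} and by
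Levin \cite{Lev}.
More recently, Xiao \cite{Xia} extended Levin's inequality to almost $S$-units, and
Noubissie \cite{Nou} bounded the number and the degrees of the exceptional hypersurfaces in
Xiao's theorem.

The second main result of \cite{Var} is a strengthening of Luca's theorem.
To state it, let $S$ consist of $\infty$ and a non-empty finite set of primes, and let $\cS$ be
the set of all products of powers of these primes with non-negative exponents.
We consider non-zero integers $a_1,b_1,a_2,b_2$ and elements $s_1,t_1,s_2,t_2$ of $\cS$, and we
put
\[
u_1=\frac{a_1s_1}{b_1t_1},\qquad u_2=\frac{a_2s_2}{b_2t_2},
\]
\[
A=\max(|a_1|,|b_1|,|a_2|,|b_2|),\qquad H=\max(s_1,t_1,s_2,t_2).
\]
This notation is in force in the next two theorems.

\begin{thm}\label{th:gcd}
For each $\e>0$, one can find $\alpha>0$, $N\in\Z_{\ge1}$ and $C=C(S,\e,\alpha,N)$ with the
following property.
If $\gcd(a_rs_r,b_rt_r)=1$ for $r=1,2$ and
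\[
\gcd(a_1s_1-b_1t_1,\,a_2s_2-b_2t_2)\ge H^\e,
\]
then one of these alternatives occurs:
\begin{itemize}
\item[(a)] $H\le C$;
\item[(b)] $A\ge H^\alpha$;
\item[(c)] $u_1^{e_1}=u_2^{e_2}$ for some non-zero $(e_1,e_2)\in\Z^2$ with
$|e_1|,|e_2|\le N-1$.
\end{itemize}
One may take any $N\ge2$ and $\alpha>0$ satisfying
\begin{equation}\label{eq:cond}
\e>2(N-1)\alpha+\frac{2}{N+1}.
\end{equation}
In particular, one may take $N=\lfloor 4/\e\rfloor$ and $\alpha=\e^2/16$ when $\e\le2$.
When $\e>2$, one may take $N=\alpha=1$.
\end{thm}

This compares with \cite[Theorem 4]{Var}, where the absolute values in (b) are implicit, as follows.
\begin{itemize}
\item The values given there are $N=\lfloor 32/(7\e)\rfloor$ and $\alpha=7\e^2/512$.
Increasing $N$ or decreasing $\alpha$ weakens the statement, so these values are covered
for all $\e\le 32/7$, that is, whenever that $N$ is positive.
\item More generally, \cite{Var} allows all parameters with $(N+1)\e>2N^2\alpha+4$ and
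$\e>16(N-1)\alpha$. The first inequality alone implies \eqref{eq:cond}.
\item We do not need $a_r$ and $b_r$ to be free of the primes in $S$.
\end{itemize}

We derive both theorems from one inequality.

\begin{thm}\label{th:ineq}
Let $N\in\Z_{\ge2}$ and $\delta>0$, and suppose that alternative {\rm(c)} fails.
If $Q\in\Z_{\ge1}$ is coprime to $s_1t_1s_2t_2$ and divides both $a_1s_1-b_1t_1$ and
$a_2s_2-b_2t_2$, then
\[
Q\ll_{S,N,\delta} A^{2(N-1)}H^{2/(N+1)+\delta}.
\]
\end{thm}

The two deductions are immediate. The first is essentially the one in \cite{Var}.

\begin{proof}[Proof of Theorem \ref{th:main} assuming Theorem \ref{th:ineq}]
Suppose that two linearly independent vectors $(m_1,n_1)$ and $(m_2,n_2)$ satisfy the conditions
in the theorem. We have to bound $Q$.
Take $S=\{p,q,\infty\}$, and write $p^{m_r}q^{n_r}=s_r/t_r$ in lowest terms, so that $H\le Q^{2K}$.
By assumption, there are integers $a_r,b_r$ coprime to $pq$ such that
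$Q\mid a_rs_r-b_rt_r$ for $r=1,2$ and $A\le Q^\beta$.
The exponents of $p$ and $q$ in $u_r$ are $m_r$ and $n_r$, so $u_1$ and $u_2$ are
multiplicatively independent.
Theorem \ref{th:ineq} with $N=8K$ and $\delta=(32K^2)^{-1}$ gives $Q\ll_{p,q,K}Q^\theta$, where
\[
\theta=\frac{16K-2}{32K}+\frac{4K}{8K+1}+\frac1{16K}=\frac12+\frac{4K}{8K+1}<1.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gcd} assuming Theorem \ref{th:ineq}]
Suppose that (b) and (c) fail, and let $Q=\gcd(a_1s_1-b_1t_1,a_2s_2-b_2t_2)$.
A prime dividing $Q$ and $s_rt_r$ would divide both $a_rs_r$ and $b_rt_r$, so $Q$ is coprime to
$s_1t_1s_2t_2$.
For $N\ge2$, we obtain
\[
H^\e\le Q\ll_{S,N,\delta} H^{2(N-1)\alpha+2/(N+1)+\delta}.
\]
Under \eqref{eq:cond}, this gives (a) if $\delta$ is small enough.
If $\e\le2$, $N=\lfloor4/\e\rfloor$ and $\alpha=\e^2/16$, then $N\ge2$ and both terms on the right
of \eqref{eq:cond} are less than $\e/2$.

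Finally, let $\e>2$ and $N=\alpha=1$.
If $H>1$, then coprimality forces $a_rs_r\ne b_rt_r$ for some $r$.
Hence $H^\e\le Q\le 2AH\le2H^2$, and (a) holds again.
\end{proof}

Theorem \ref{th:ineq} is proved in Section \ref{sc:proof}.
As in the earlier works, the one deep ingredient is the $S$-adic subspace theorem, but we use it
differently.
The established method has two stages.
First, the subspace theorem is applied to a vector whose coordinates are polynomial expressions in
$u_1,u_2$ divided by $Q$. This places $(u_1,u_2)$ on one of finitely many unknown curves.
Then a second Diophantine argument deals with those curves.
In \cite{Var}, the first stage uses the linear forms of Levin \cite{Lev}, and the second is another
application of the subspace theorem, with forms built from the equation of the curve.

Our proof has one stage, and no curves arise in it.
We take the smallest integer linear relation among the monomials in $s_1/t_1$ and $s_2/t_2$ of
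degree less than $N$ in each variable.
A lattice point count shows that a large $Q$ makes this relation smaller than the box principle
alone would predict.
The subspace theorem then lets us remove a term at the cost of a constant factor, and we
continue by induction.

The removal of a term, including the choice of linear forms, is the classical step in the theory
of $S$-unit equations; see Dubois and Rhin \cite{DR}, Schlickewei \cite{Sch2} and Evertse
\cite{Eve}. We carry it out in full.
The use of many monomials goes back to \cite{BCZ}, and ours are the same as in \cite{Var}.
The count is a standard volume argument in the style of Blichfeldt.
What appears to be new is that these combine to bound a greatest common divisor.

\subsection{Notation}

For a prime $v$, the $v$-adic absolute value is normalized by $|v|_v=1/v$, and
$|\cdot|_\infty=|\cdot|$ is the usual one.
Thus $\prod_{v\in S}|y|_v=1$ for $y\in\cS$.
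The maximum norm of a vector $z$ is denoted by $\|z\|$.
A \emph{relation} among integers $y_1,\ldots,y_n$ is a non-zero vector $k\in\Z^n$ with
$k_1y_1+\ldots+k_ny_n=0$.
We write $f\ll g$ if $f\le Cg$ for a constant $C$, and subscripts list the parameters on which $C$
may depend.

\section{Proof of Theorem \ref{th:ineq}}\label{sc:proof}

The only result we quote is Schlickewei's extension \cite{Sch1} of Schmidt's subspace theorem, in
the same form as it is quoted in \cite{Var}. A proof can be found in \cite[Corollary 7.2.5]{BG}.

\begin{thm}[$S$-adic subspace theorem]\label{th:subspace}
Fix $d\ge2$, $\eta>0$ and, for every $v\in S$, a system $L_{v,1},\ldots,L_{v,d}$ of linearly
independent linear forms on $\Q^d$.
Then finitely many hyperplanes of $\Q^d$ cover all non-zero $z\in\Z^d$ with
\[
\prod_{v\in S}\prod_{i=1}^d|L_{v,i}(z)|_v\le\|z\|^{-\eta}.
\]
\end{thm}

Theorem \ref{th:ineq} is a special case of the following statement about distinct fractions
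$x_i/y_i$ that are congruent modulo $Q$.

\begin{prp}\label{pr:fractions}
Let $n\ge2$ and $Q\ge1$ be integers.
Let $x_1,\ldots,x_n\in\Z$ have absolute value at most $X$, and let $y_1,\ldots,y_n\in\cS$ be
coprime to $Q$ and at most $Y$.
Suppose that $x_iy_j-x_jy_i$ is a non-zero multiple of $Q$ whenever $i\ne j$.
Then, for every $\delta>0$,
\[
Q\ll_{S,n,\delta} XY^{1/(n-1)+\delta}.
\]
\end{prp}

The exponent $1/(n-1)$ cannot be lowered, as one sees by taking $x_i=1$, $y_i=t^{i-1}$ and $Q=t-1$
for large $t\in\cS$.

\begin{proof}[Proof of Theorem \ref{th:ineq} assuming Proposition \ref{pr:fractions}]
Put $D=N-1$. For $0\le i,j\le D$, let
\[
x_{ij}=b_1^i\,a_1^{D-i}\,b_2^j\,a_2^{D-j},\qquad
y_{ij}=s_1^i\,t_1^{D-i}\,s_2^j\,t_2^{D-j}.
\]
The fractions $x_{ij}/y_{ij}=u_1^{-i}u_2^{-j}\,x_{00}/y_{00}$ are distinct, because (c) fails.
Since $a_rs_r\equiv b_rt_r$ and $t_r$ is invertible modulo $Q$, there is an integer $\lambda_r$ with
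$a_r\equiv\lambda_rt_r$ and $b_r\equiv\lambda_rs_r \pmod Q$.
Therefore
\[
x_{ij}\equiv(\lambda_1\lambda_2)^D\,y_{ij}\pmod Q,
\]
and $Q$ divides all the numbers $x_{ij}y_{i'j'}-x_{i'j'}y_{ij}$.
We apply the proposition with $n=N^2$, $X=A^{2D}$, $Y=H^{2D}$ and with $\delta/(2D)$ in place of
$\delta$.
As $2D/(N^2-1)=2/(N+1)$, this is the required bound.
\end{proof}

The congruences enter the proof of the proposition through the following count.

\begin{lem}\label{lm:count}
In the setting of Proposition \ref{pr:fractions}, let $M$ be the least norm of a relation among
$y_1,\ldots,y_n$. Then
\[
M^{n-1}\le nY\qquad\text{and}\qquad M^{n-2}Q\le 2n^2XY.
\]
\end{lem}

\begin{proof}
Write $w_i=(x_i,y_i)$, and consider the $M^n$ points
\begin{equation}\label{eq:sums}
l_1w_1+\ldots+l_nw_n,\qquad l_1,\ldots,l_n\in\{0,\ldots,M-1\}.
\end{equation}
By the minimality of $M$, their second coordinates are distinct.
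These coordinates are integers in $[0,n(M-1)Y]$, so $M^n\le nMY$. This is the first claim.

The $w_i$ generate a lattice $\Lambda\subset\Z^2$ of rank two.
By bilinearity, $Q$ divides the determinant of any two vectors of $\Lambda$, so the covolume of
$\Lambda$ is at least $Q$.
Every coset of $\Lambda$ in $\R^2$ contains a point $\rho_1w_1+\rho_2w_2$ with
$\rho_1,\rho_2\in[0,1)$.
Adding the points \eqref{eq:sums} to it, we find $M^n$ distinct points of that coset in the
rectangle
\[
[-nMX,nMX]\times[0,nMY].
\]
So this rectangle covers the torus $\R^2/\Lambda$ at least $M^n$ times.
Comparing areas, we get $M^nQ\le2n^2M^2XY$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:fractions}]
Implied constants in this proof depend only on $S$, $n$ and $\delta$.
Let $M$ be as in Lemma \ref{lm:count}.
Since $M\le(nY)^{1/(n-1)}$, it is enough to show
\begin{equation}\label{eq:goal}
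Q\ll MXY^\delta,
\end{equation}
and we do this by induction on $n$.

The greatest common divisor of the $y_i$ is coprime to $Q$, so dividing them by it preserves the
hypotheses, and it does not change $M$.
Thus we may assume that $\gcd(y_1,\ldots,y_n)=1$ and $Y=\max_i y_i$.

If $M^{n-1}\ge Y^{1-\delta}$, then the second inequality of the lemma gives
\[
Q\le 2n^2MX\cdot\frac{Y}{M^{n-1}}\le2n^2MXY^\delta,
\]
as required.
This settles the case $n=2$, for then the relations are multiples of $(y_2,-y_1)$ and $M=Y$.

Now suppose that $n\ge3$ and $M^{n-1}<Y^{1-\delta}$.
We will find a relation of norm $\ll M$ among some $n-1$ of the $y_i$.
The induction hypothesis for the corresponding $n-1$ pairs $(x_i,y_i)$ then yields \eqref{eq:goal}.

Let $k$ be a relation with $\|k\|=M$.
If one of its entries vanishes, we are done, so assume that none does.
Put
\[
z=(k_1y_1,\ldots,k_{n-1}y_{n-1})\in\Z^{n-1},
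\]
and note that $0<\|z\|\le MY\le Y^2$.
Let $L_1,\ldots,L_{n-1}$ be the coordinate forms on $\Q^{n-1}$, and let
$L_n=-(L_1+\ldots+L_{n-1})$.
Any $n-1$ of these forms are linearly independent, and $L_i(z)=k_iy_i$ for all $i\le n$.

At each $v\in S$, we discard the form with an index $i(v)$ for which $|y_{i(v)}|_v$ is largest.
This largest value is $Y$ for $v=\infty$, and it is $1$ for finite $v$ because
$\gcd(y_1,\ldots,y_n)=1$.
We also have $|k_i|_\infty\le M$, and $|k_i|_v\le1$ for finite $v$. Hence
\[
\prod_{v\in S}\prod_{i\ne i(v)}|L_i(z)|_v
\le M^{n-1}\,\frac{\prod_{i=1}^n\prod_{v\in S}|y_i|_v}{\prod_{v\in S}|y_{i(v)}|_v}
=\frac{M^{n-1}}{Y}<Y^{-\delta}\le\|z\|^{-\delta/2}.
\]
We apply Theorem \ref{th:subspace} for each of the $n^{|S|}$ possible maps $v\mapsto i(v)$.
It provides a finite set of non-zero vectors in $\Z^{n-1}$, depending only on $S$, $n$ and $\delta$,
one of which, say $c$, is orthogonal to $z$. That is,
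\[
(c_1k_1)y_1+\ldots+(c_{n-1}k_{n-1})y_{n-1}=0.
\]
The vector $(c_1k_1,\ldots,c_{n-1}k_{n-1})$ is non-zero, since $c\neq0$ and no $k_i$ vanishes.
Its norm is at most $\|c\|M\ll M$, so it is the relation we were looking for.
\end{proof}

\end{document}
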